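\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\hv}{h^\vee}
\newcommand{\vac}{|0\rangle}
\newcommand{\Vir}{\mathrm{Vir}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{On a characterization of the affine vertex algebras\\ of the Deligne series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section*{Abstract}
We classify the simple self-dual vertex operator algebras of CFT type whose conformal vector has square zero in Zhu's Poisson algebra. Apart from $\CC$ and the Lee--Yang algebra, they are the simple affine vertex algebras of level $1$ and of level $-\hv/6-1$ of the Deligne series. No rationality, $C_2$-cofiniteness, finite generation or unitarity is assumed. We also extend the Mathur--Mukhi--Sen classification to vertex algebras that need not be rational or lisse, and obtain the same list. An example shows that a differential equation for the character alone is not enough.

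\section{Introduction}

The Deligne series consists of the simple Lie algebras
\[
A_1,\ A_2,\ G_2,\ D_4,\ F_4,\ E_6,\ E_7,\ E_8 .
\]
If $\fg$ is one of them, and $\hv$ is its dual Coxeter number, then \cite{D96}
\begin{equation}\label{0.1}
\dim\fg+2=\frac{10\,(\hv)^2}{\hv+6}.
\end{equation}
For any simple $\fg$ we write $(\,.\,|\,.\,)$ for the invariant form in which long roots have square length $2$. For $k\neq-\hv$, the vacuum module of level $k$ over $\widehat\fg$ has a simple quotient $L(k\La_0)$, which is a vertex operator algebra of central charge $k\dim\fg/(k+\hv)$.

Two levels stand out for the Deligne series. At $k=1$ the vertex algebra is rational. At $k=-\hv/6-1$ it is not lisse, and for $D_4,E_6,E_7,E_8$ this level is a negative integer, hence not admissible. For these four cases Kac and Wakimoto \cite{KW18} conjectured the formula
\[
\widehat R\,\ch L(k\La_0)=\frac12\sum_{w\in W}\varepsilon(w)\,w\sum_{\gamma\in Q}\big((\al|\gamma)+1\big)\,t_\gamma\big(e^{k\La_0+\widehat\rho}\big),
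\]
where $\al$ is the root of height $k+\hv$, and it was proved in \cite{BKK}. The present paper asks what singles out these algebras among \emph{all} vertex algebras.

Let $V=\bigoplus_{n\geq0}V_n$ be a vertex operator algebra of CFT type, so that $V_0=\CC\vac$ and $\dim V_n<\infty$. Let $\om=L_{-2}\vac$ be its conformal vector and $c$ its central charge. The space $\fg=V_1$ is a Lie algebra with bracket $a_0b$ and invariant form $\langle a,b\rangle\vac=a_1b$. We put $d=\dim\fg$, and always assume that
\begin{equation}\label{0.2}
L_1V_1=0,\qquad \langle\,.\,,.\,\rangle\ \text{is non-degenerate on }V_1 .
\end{equation}
These conditions hold if $V$ is simple and self-dual \cite{L94}.

Zhu's Poisson algebra is $R_V=V/C_2(V)$, where $C_2(V)$ is the span of all $a_{(-2)}b$, and the product is induced by $a_{(-1)}b$. Thus
\begin{equation}\label{0.3}
\om^2=0\ \text{in }R_V\quad\text{means}\quad L_{-2}^2\vac\in C_2(V).
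\end{equation}
Put $q=e^{2\pi i\tau}$, $\partial=q\frac{d}{dq}$ and $\chi_V=\tr_Vq^{L_0-c/24}$. A monic modular differential equation of order two has the form
\begin{equation}\label{0.4}
\partial^2\chi-\tfrac16E_2\,\partial\chi-\mu E_4\,\chi=0,\qquad\mu\in\CC,
\end{equation}
where the Eisenstein series $E_{2j}$ have constant term $1$. Both \eqref{0.3} and an equation \eqref{0.4} for $\chi_V$ are known to hold for the following eighteen algebras:
\begin{equation}\label{0.5}
\CC,\qquad \Vir_{-22/5},\qquad L(\La_0),\qquad L\big((-\hv/6-1)\La_0\big).
\end{equation}
Here $\Vir_{-22/5}$ is the simple Virasoro (Lee--Yang) vertex algebra, and $\fg$ runs through the Deligne series.

The level one algebras were found from \eqref{0.4} by Mathur, Mukhi and Sen \cite{MMS88}. Their classification was proved for strongly regular vertex algebras by Mason, Nagatomo and Sakai \cite{MNS}. Tuite \cite{T09}, and Maruoka, Matsuo and Shimakura \cite{MMS16}, reached the Deligne series from the assumption that the invariants of $\Aut V$ of weight at most $4$ lie in the Virasoro subalgebra.

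Arakawa and Kawasetsu \cite{AK} showed that the characters of level $-\hv/6-1$ also satisfy \eqref{0.4}. Beem and Rastelli \cite{BR} traced this to \eqref{0.3}, and related \eqref{0.3} to unitarity bounds for four-dimensional superconformal theories. The nilpotency index of $\om$ in $R_V$ has since been proposed as an invariant of such theories \cite{DMR}. Pan and Wang \cite{PW} recovered the Deligne series from a relation of this kind for vertex algebras assumed to be affine. As far as we know, it remained open whether the list \eqref{0.5} is complete when one assumes nothing about $V_1$, about the other generators of $V$, or about its modules.

In Section 1 we prove that it is: \eqref{0.3} holds only for the algebras \eqref{0.5} (Theorem \ref{Th1.1}). So one relation in weight $4$ determines the whole vertex algebra. The main step is to pair this relation with a few explicit vectors, which eliminates the unknown fields of $V$ and forces $V_1$ to be a simple Lie algebra satisfying Okubo's quartic identity \cite{O79}. Zhu's recursion \cite{Z96} then shows that there are no further generators.

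In Section 2 we prove that the same list arises if $\chi_V$ satisfies \eqref{0.4} and its modular transformation law extends to the trace functions (Theorem \ref{Th2.1}). This is a Mathur--Mukhi--Sen theorem that includes the irrational cases, in which logarithms appear. In Section 3 we show that the condition on trace functions cannot be dropped: a simple lisse vertex algebra outside the list has the character of $L(-\frac43\La_0)$ for $s\ell_2$ (Theorem \ref{Th3.1}).

We obtain no new character formulas for highest weight modules, and we do not treat vertex algebras with odd currents or with fields of weight $3/2$. All vector spaces are complex.

\section{Proof of the classification of vertex algebras with $\om^2=0$}

In this section we prove the following theorem.

\begin{theorem}\label{Th1.1}
Let $V$ be a vertex operator algebra of CFT type satisfying \eqref{0.2}. Then $\om^2=0$ in $R_V$ if and only if $V$ is isomorphic to one of the algebras \eqref{0.5}.
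\end{theorem}

We begin with the known implication, since it is used in the proof of the other one. In $\Vir_{-22/5}$ one has $L_{-2}^2\vac=\frac35L_{-4}\vac$, which gives \eqref{0.3}.

For $V=L(k\La_0)$ the algebra $R_V$ is a quotient of $S(\fg)$, and $\om$ is the image of a non-zero multiple of the quadratic Casimir $C$. Embed $S^2\fg$ in the vacuum module by $x^2\mapsto x_{-1}^2\vac$. Let $\Omega$ be the split Casimir operator on $S^2\fg\subset\fg\otimes\fg$, taken with respect to $(\,.\,|\,.\,)$. For $a,b\in\fg$ and $s\in S^2\fg$ we have
\[
a_2s=0,\qquad (b\,|\,a_1s)=\big(a\otimes b\,\big|\,(2k-\Omega)s\big).
\]
Indeed, for $s=x^2$ both sides of the second formula equal $2k(a|x)(b|x)-([a,x]\,|\,[b,x])$. Hence the eigenspace $Y=\ker(\Omega-2k)$ vanishes in $L(k\La_0)$.

For the Deligne series, $S^2\fg$ is the direct sum of $\CC C$, of the Cartan square of $\fg$, on which $\Omega=2$, and of a subspace on which $\Omega=-\hv/3-2$. The last subspace is non-zero unless $\fg=A_1$ \cite{D96}. So $Y\neq0$ for all affine algebras in \eqref{0.5}, except for $A_1$ at level $-4/3$.

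Choose an orthonormal basis $\{y_j\}$ of $Y$ that is real on the compact form of $\fg$. Then $\sum_jy_j^2$ is a non-zero $\Aut\fg$-invariant of degree $4$. For the Deligne series all such invariants are proportional to $C^2$, so $\om^2=0$ in $R_V$. In the remaining case there is a singular vector of weight $3$ whose $\fg$-span maps onto $C\fg\subset S^3\fg$ \cite{G01}, and again $\om^2=0$.

Next we recall Zhu's recursion \cite[Section 4]{Z96}. The space $V$ carries a second vertex operator algebra structure, isomorphic to the first, with modes $a[n]$ and conformal vector $\widetilde\om=\om-\frac{c}{24}\vac$. Let $M$ be a module with finite-dimensional $L_0$-eigenspaces and eigenvalues in $\Delta+\ZZ_{\geq0}$ for some $\Delta$. Put $Z_M(v)=\tr_Mo(v)q^{L_0-c/24}$, where $o(v)$ is the zero mode, and $\chi_M=Z_M(\vac)$. With $G_{2j}=-\frac{B_{2j}}{(2j)!}E_{2j}$, one has $Z_M(a[0]b)=0$ and the identities of formal series
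\begin{align}
Z_M(a[-1]b)&=\tr_Mo(a)o(b)q^{L_0-c/24}+\sum_{j\geq1}G_{2j}\,Z_M(a[2j-1]b),\label{1.1}\\
Z_M(a[-2]b)&=-\sum_{j\geq2}(2j-1)\,G_{2j}\,Z_M(a[2j-2]b).\label{1.2}
\end{align}

Since $V$ is of CFT type, skew-symmetry gives $C_2(V)\cap V_4=\fg_{-2}V_2+L_{-1}V_3$. Choose bases $\{u_i\}$, $\{u^i\}$ of $\fg$, dual with respect to $\langle\,.\,,.\,\rangle$. Then \eqref{0.3} says that
\begin{equation}\label{1.3}
L_{-2}^2\vac=\sum_iu^i_{-2}\,w(u_i)+L_{-1}y
\end{equation}
for some linear map $w:\fg\to V_2$ and some $y\in V_3$.

\begin{lemma}\label{Lem1.2}
If \eqref{0.3} holds, then there is $\mu$ such that every $\chi_M$ satisfies \eqref{0.4}.
\end{lemma}

Indeed, write \eqref{1.3} for the second structure and apply $Z_M$. By \eqref{1.1}, the left side gives $\partial^2\chi_M-\frac16E_2\partial\chi_M+\frac c2G_4\chi_M$. By \eqref{1.2}, the right side gives $G_4\chi_M$ times a constant independent of $M$, because $u^i[2]$ maps vectors of weight $2$ to $\CC\vac$. This proves the lemma.

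Suppose that $\chi_V=q^{-c/24}(1+dq+\cdots)$ satisfies \eqref{0.4}. The first two coefficients of the equation give
\begin{equation}\label{1.4}
\mu=\frac{c(c+4)}{576},\qquad d\,(10-c)=c\,(5c+22).
\end{equation}
The exponents of \eqref{0.4} at $q=0$ are therefore $-c/24$ and $(c+4)/24$. If $d=0$, then $c=0$ or $c=-22/5$. If $d>0$, then $c$ is real, and
\begin{equation}\label{1.5}
c<10,\qquad c\neq0,\qquad c\neq d .
\end{equation}
In the recursion for the coefficients of $\chi_V$, the $n$-th coefficient is multiplied by $n\big(n-\frac{c+2}{12}\big)$. This is non-zero for $n\geq1$, since $c<10$. Hence $\chi_V$ is determined by $c$.

\begin{lemma}\label{Lem1.3}
Suppose that $\chi_V$ satisfies \eqref{0.4}, and that either $\fg=0$ or the following conditions hold:
\begin{enumerate}
\item[(i)] $\fg$ is simple, $\langle\,.\,,.\,\rangle=k(\,.\,|\,.\,)$, and $c\,(k+\hv)=kd$;
\item[(ii)] on a Cartan subalgebra, $\tr(\ad x)^4$ is proportional to $(x|x)^2$.
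\end{enumerate}
Then $V$ is one of the algebras \eqref{0.5}.
\end{lemma}

To prove this, assume first that $\fg\neq0$. Let $p_j=\sum_ix_i^j$ in the standard coordinates on the Cartan subalgebra of a classical Lie algebra. Summing over the roots, we find
\[
\tr(\ad x)^4=\begin{cases}
2n\,p_4+6p_2^2&\text{for }s\ell_n,\\
2(n-8)\,p_4+12p_2^2&\text{for }so_n,\\
2(n+8)\,p_4+12p_2^2&\text{for }sp_n .
\end{cases}
\]
The polynomials $p_4$ and $p_2^2$ are independent for $s\ell_n$ with $n\geq4$, and for $so_n$ and $sp_n$ of rank at least $2$. So, by (ii), $\fg$ belongs to the Deligne series.

Eliminating $c$ from (i) and \eqref{1.4}, we get
\[
k\,(6k+\hv)\,(d+2)=10\,(\hv)^2 .
\]
By \eqref{0.1} this reads $(k-1)(6k+\hv+6)=0$. Thus $L=L(k\La_0)$ is in the list \eqref{0.5}, and its central charge is $c$. If $\fg=0$, we let $L$ be $\CC$ or $\Vir_{-22/5}$, according as $c=0$ or $c=-22/5$.

In all cases $\chi_L$ satisfies \eqref{0.4}, by Lemma \ref{Lem1.2} and the implication already proved. Hence $\chi_V=\chi_L$. If $L=\CC$, there is nothing more to prove. Otherwise let $U\subset V$ be the subalgebra generated by $\fg$, or by $\om$ if $\fg=0$. It maps onto $L$, so $\dim L_n\leq\dim U_n\leq\dim V_n=\dim L_n$ for the weight spaces. Therefore $V=U\cong L$. In the affine case the conformal vectors agree, because their difference commutes with $\widehat\fg$ and $L$ has trivial center. Lemma \ref{Lem1.3} is proved.

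From now on we assume \eqref{1.3} and $\fg\neq0$. It remains to check (i) and (ii). Since $L_1V_1=0$, the space $V$ has a symmetric invariant bilinear form with $(\vac,\vac)=1$ \cite{L94}. The adjoint of $L_n$ is $L_{-n}$, and the adjoint of $a_n$ is $-a_{-n}$ for $a\in\fg$. Pairing \eqref{1.3} with a vector $v\in V_4$ such that $L_1v=0$, we obtain
\begin{equation}\label{1.6}
(\vac,L_2^2v)=-\sum_i\big(w(u_i),\,u^i_2v\big).
\end{equation}
In particular, whatever $w$ may be,
\begin{equation}\label{1.7}
L_1v=0\ \text{ and }\ \fg_2v=0\quad\text{imply}\quad L_2^2v=0\qquad(v\in V_4).
\end{equation}

To construct such vectors, fix $x\in\fg$ and put $X=\ad x$. We have $[L_1,x_{-1}]=x_0$ and $[L_2,x_{-1}]=x_1$. If $t\in V$ is killed by all $b_n$ with $b\in\fg$ and $n\geq0$, then
\begin{equation}\label{1.8}
a_2\,x_{-1}^m\,t=\sum_{j\geq3}(-1)^j\binom mj\,x_{-1}^{m-j}\,(X^ja)_{2-j}\,t\qquad(a\in\fg).
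\end{equation}
There are no central terms here, because $\langle Xa,x\rangle=0$.

\begin{lemma}\label{Lem1.4}
\begin{enumerate}
\item[(a)] $\fg$ is not an orthogonal direct sum of two non-zero ideals.
\item[(b)] If $t\in V_2$ is killed by $L_1$ and by all $b_n$ with $b\in\fg$, $n\geq0$, then $L_2t=0$.
\end{enumerate}
\end{lemma}

For (a), suppose that $\fg=\fg'\oplus\fg''$, and choose non-isotropic vectors $x\in\fg'$ and $z\in\fg''$. The modes of $\fg'$ commute with those of $\fg''$. So, by \eqref{1.8} with $m=2$, the vector $v=x_{-1}^2z_{-1}^2\vac$ is killed by $\fg_2$. It is also killed by $L_1$. But $L_2^2v=2\langle x,x\rangle\langle z,z\rangle\vac\neq0$, contrary to \eqref{1.7}.

For (b), take $v=x_{-1}^2t$ with $\langle x,x\rangle\neq0$. Again $v$ is killed by $L_1$ and $\fg_2$, and $L_2^2v=2\langle x,x\rangle L_2t$. So the claim follows from \eqref{1.7}.

Now we prove (i). Put $K=\sum_i\ad u_i\,\ad u^i$. This operator is self-adjoint, commutes with $\ad\fg$, and satisfies $\langle Ka,b\rangle=\tr(\ad a\,\ad b)$. Its generalized eigenspaces are mutually orthogonal ideals. By Lemma \ref{Lem1.4}(a), it has a single eigenvalue, which we denote by $2\kappa$.

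If $\kappa\neq0$, then the Killing form of $\fg$ is non-degenerate. Hence $\fg$ is semisimple, and so it is simple by Lemma \ref{Lem1.4}(a). In this case $\langle\,.\,,.\,\rangle=k(\,.\,|\,.\,)$ for some $k\neq0$, and $K$ is the scalar $2\kappa=2\hv/k$.

For a polynomial $A$ in $K$, put $s_A=\sum_i(Au_i)_{-1}u^i$. The commutation relations give
\begin{equation}\label{1.9}
\begin{gathered}
a_0s_A=a_2s_A=0,\qquad a_1s_A=(2+K)Aa\qquad(a\in\fg),\\
L_1s_A=0,\qquad L_2s_A=(\tr A)\vac .
\end{gathered}
\end{equation}
If $\kappa=-1$, then $K=-2$, and $t=s_1$ contradicts Lemma \ref{Lem1.4}(b), since $L_2t=d\vac$. So $2+K$ is invertible.

Take $A=(2+K)^{-1}$ and $t=\om-s_A$. Since $a_0\om=a_2\om=0$ and $a_1\om=a$, Lemma \ref{Lem1.4}(b) applies to $t$. It gives
\[
c=2\tr A=\frac{d}{1+\kappa}.
\]
By Lemma \ref{Lem1.2} and \eqref{1.5} we have $c\neq d$. Hence $\kappa\neq0$, and (i) follows.

Finally we prove (ii). Since $\fg$ is simple, it acts completely reducibly on each $V_n$. The left side of \eqref{1.3} is $\fg$-invariant, so we may choose $w$ to be $\fg$-equivariant. Then, for $a,b,e\in\fg$,
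\[
\big(w(a),b_{-2}\vac\big)=\beta\langle a,b\rangle,\qquad
\big(w(a),b_{-1}e\big)=\tfrac\beta2\langle a,[b,e]\rangle+S(a,b,e),
\]
where $\beta\in\CC$, and $S$ is an invariant trilinear form, symmetric in $b$ and $e$.

Let $x$ lie in a Cartan subalgebra $\fh$, and put $v=x_{-1}^4\vac$. Then $L_1v=0$ and $L_2^2v=6\langle x,x\rangle^2\vac$. By \eqref{1.8},
\[
a_2v=-4\,x_{-1}(X^3a)+(X^4a)_{-2}\vac .
\]
Substituting this in \eqref{1.6}, we obtain
\begin{equation}\label{1.10}
6\langle x,x\rangle^2=\beta\,\tr X^4+4\sum_iS(u_i,x,X^3u^i).
\end{equation}
With root vectors normalized by $\langle e_\al,e_{-\al}\rangle=1$, the last sum equals
\[
\sum_{\al>0}\al(x)^3\,\big(S(e_{-\al},x,e_\al)-S(e_\al,x,e_{-\al})\big).
\]
Each difference in brackets is a linear function of $x\in\fh$. It vanishes on $\ker\al$, by invariance under a lift of the reflection $r_\al$. It also vanishes at $\al^\vee$, because $S^2(s\ell_2)$ does not contain the adjoint representation. So the sum is zero, and \eqref{1.10} gives (ii). By Lemmas \ref{Lem1.2} and \ref{Lem1.3}, the proof of Theorem \ref{Th1.1} is complete.

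\begin{remark}\label{rem1.5}
Suppose that $V$ satisfies \eqref{0.2}, that $V_1\neq0$, and that the invariants of $\Aut V$ in $V_4$ lie in the Virasoro subalgebra, as in \cite{T09}, \cite{MMS16}. Then $V$ is one of the sixteen affine algebras in \eqref{0.5}, without any rationality assumption.

Indeed, the invariant vector $s=\sum_i(u_i)_{-3}u^i$ lies in $C_2(V)$, and by assumption it equals $aL_{-2}^2\vac+bL_{-4}\vac$ with $a,b\in\CC$. The vector $(L_{-2}^2-\frac35L_{-4})\vac$ is orthogonal to $L_{-4}\vac$, while its pairing with $s$ is $6d/5$. Hence $a\neq0$, and \eqref{0.3} holds.
\end{remark}

\begin{remark}\label{rem1.6}
Theorem \ref{Th1.1} remains true for $\frac12\ZZ_{\geq0}$-graded vertex operator superalgebras with $V_0=\CC\vac$ that satisfy \eqref{0.2}, provided that $V_1$ is even and $V_{1/2}=V_{3/2}=0$.

Indeed, \eqref{1.3} then holds in the even subalgebra $V'$ of integer weights, so $V'$ is in the list \eqref{0.5}. Any other component of $V$, with respect to parity and to weight modulo $\ZZ$, is a $V'$-module with weights at least $2$. If it is non-zero, then by Lemma \ref{Lem1.2} its lowest weight is $0$ or $(c+2)/12<1$, which is impossible. The symplectic fermions show that the condition on $V_1$ is needed.
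\end{remark}

\section{Proof of the classification of vertex algebras with a modular equation of order two}

We write $Z=Z_V$ and $\chi=\chi_V$. For $\gamma\in SL_2(\ZZ)$, and $v$ of weight $n$ in the second vertex algebra structure, put
\[
(Z|\gamma)(v,\tau)=(\gamma_{21}\tau+\gamma_{22})^{-n}\,Z(v,\gamma\tau).
\]
In particular $(\chi|\gamma)(\tau)=\chi(\gamma\tau)$.

\begin{theorem}\label{Th2.1}
Let $V$ be a vertex operator algebra of CFT type satisfying \eqref{0.2}. Then $V$ is one of the algebras \eqref{0.5} if and only if the following conditions hold:
\begin{enumerate}
\item[(a)] $V$ is strongly finitely generated, and all $Z(v,\tau)$ converge on the upper half-plane;
\item[(b)] $\chi$ satisfies an equation \eqref{0.4};
\item[(c)] every linear relation among the functions $\chi|\gamma$ also holds among the $Z|\gamma$.
\end{enumerate}
\end{theorem}

First we check that the algebras \eqref{0.5} satisfy these conditions. They are strongly finitely generated, and (b) is Lemma \ref{Lem1.2}.

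For $\CC$, for $\Vir_{-22/5}$ and for level one, Zhu's theorem \cite{Z96} gives convergence. It also shows that each $Z|\gamma$ is a linear combination of the linearly independent trace functions of the irreducible modules. This combination is invariant under $\Aut V$, which permutes transitively the irreducible modules other than $V$. So it lies in the span of $Z$ and $\sum_{M\neq V}Z_M$. The conformal weights of the modules $M\neq V$ are not integers. Hence evaluation at $\vac$ is injective on this span, which is (c).

Let $k=-\hv/6-1$. By Section 1, the whole complement to the Cartan square in $S^2\fg$ vanishes in $R_V/\om R_V$. By a theorem of Kostant (see \cite{Ga82}), these quadrics generate the ideal of the minimal nilpotent orbit, whose coordinate ring has no non-constant invariants. Therefore the $\fg$-invariants of $R_V$ are polynomials in $\om$, and so they are spanned by $1$ and $\om$.

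Since $Z$ vanishes on $\fg_0V$, formula \eqref{1.2} and induction on $n$ give, for $v$ of weight $n$,
\[
Z(v)=A_v\,\chi+B_v\,\partial\chi ,
\]
where $A_v$ and $B_v$ are holomorphic modular forms of weights $n$ and $n-2$. This implies convergence, and also (c).

Conversely, assume (a), (b) and (c). If $\fg=0$, we apply Lemma \ref{Lem1.3}. So let $\fg\neq0$, in which case \eqref{1.5} holds. We shall obtain conditions (i) and (ii) of that lemma from trace identities, by the method of \cite{T09}.

Fix $x\in\fg$, and put $N=\langle x,x\rangle$, $X=\ad x$ and
\[
T_j=\tr_Vx_0^j\,q^{L_0-c/24},\qquad f_n=Z(x[-1]^n\vac).
\]
The operator $x_0$ commutes with all modes of $x$. Hence \eqref{1.1}, for $a=x$ and $b=x[-1]^n\vac$, remains valid with a power of $x_0$ inserted in the traces. Repeated use of it gives
\begin{equation}\label{2.1}
f_2=T_2+NG_2\,\chi,\qquad f_4=T_4+6NG_2\,T_2+3N^2G_2^2\,\chi ,
\end{equation}
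where $G_2=-\frac1{12}+2q+\cdots$.

\begin{lemma}\label{Lem2.2}
We have $f_2\in\CC\,\partial\chi$ and $f_4\in\CC\,E_4\chi$.
\end{lemma}

To prove this, let $\mathcal R$ be the span of the $Z|\gamma$. The space of solutions of \eqref{0.4} is $SL_2(\ZZ)$-invariant, so $\dim\mathcal R\leq2$ by (b) and (c). Note that $Z$ is an eigenvector of $\tau\mapsto\tau+1$.

Suppose that $\dim\mathcal R=1$. Then $Z$ transforms by a character of $PSL_2(\ZZ)$. The order of this character divides $6$, so $c\in4\ZZ$. Moreover, $\eta^c\chi$ is a non-zero holomorphic modular form of weight $c/2$. By \eqref{1.5} we get $c=8$. Now $\eta^8f_2$ and $\eta^8\partial\chi\neq0$ are modular forms of weight $6$, while $\eta^8f_4$ and $\eta^8E_4\chi$ have weight $8$. Both spaces of forms are one-dimensional, and the lemma follows in this case.

Suppose that $\dim\mathcal R=2$. Then $\mathcal R$ has the basis $Z$, $Z'$, where $Z'$ is the transform of $Z$ under $\tau\mapsto-1/\tau$. Let $n=2$ or $4$, and put $f=f_n$, $f'=Z'(x[-1]^n\vac)$ and $\chi'=Z'(\vac)$. By (c), $\chi$ and $\chi'$ are independent solutions of \eqref{0.4}. Their Wronskian $W=\chi\,\partial\chi'-\chi'\partial\chi$ satisfies $\partial W=\frac16E_2W$, so it is a non-zero multiple of $\eta^4$. Therefore
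\begin{equation}\label{2.2}
f=A\chi+B\,\partial\chi,\qquad
A=\frac{f\,\partial\chi'-f'\partial\chi}{W},\quad B=\frac{\chi f'-\chi'f}{W}.
\end{equation}
The functions $A$ and $B$ are holomorphic on the upper half-plane, and modular of weights $n$ and $n-2$. We claim that they are holomorphic at the cusp.

Let $s=-c/24$, and let $a=\min(s,\frac16-s)$ be the smaller exponent of \eqref{0.4}. Let $Y=\operatorname{Im}\tau\to\infty$ with $|\operatorname{Re}\tau|\leq\frac12$. Below, $r$ denotes a sufficiently large constant. The functions $f$, $\chi$ and $\partial\chi$ are $O(|q|^s)$. Since $\chi'$ solves \eqref{0.4}, both $\chi'$ and $\pa\chi'$ are $O(Y^r|q|^a)$. In particular
\[
\chi(iy)=O\big(y^{-r}e^{-2\pi a/y}\big)\qquad\text{as }y\to0 .
\]

By strong finite generation, $V_m$ is a quotient of a direct sum of tensor powers, of degree at most $m$, of one finite-dimensional $\fg$-module. So the eigenvalues of $x_0$ on $V_m$ are $O(m)$. We also have $m^je^{-2\pi y^2m}=O(y^{-2j})$, uniformly in $m$. Hence, at any point with small imaginary part $y$,
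\[
|T_j|\leq\text{const}\cdot y^{-2j}\,\chi\big(i(y-y^2)\big)=O\big(y^{-r}e^{-2\pi a/y}\big).
\]
At the point $-1/\tau$ we have $1/y=Y+O(1)$. So \eqref{2.1} gives $f'=O(Y^r|q|^a)$.

Thus $A$ and $B$ are $O(Y^r|q|^{s+a-1/6})$. Since $c<10$,
\[
s+a-\tfrac16=\min\big(-\tfrac{c+2}{12},\,0\big)>-1 ,
\]
and the claim follows. The spaces of modular forms of weights $0$, $2$ and $4$ are $\CC$, $0$ and $\CC E_4$. So \eqref{2.2} proves Lemma \ref{Lem2.2}.

Now we compare coefficients, using $T_j=q^{-c/24}\big((\tr X^j)\,q+\cdots\big)$ for $j>0$. The leading terms in \eqref{2.1} show that
\[
f_2=\frac{2N}{c}\,\partial\chi,\qquad f_4=\frac{N^2}{48}\,E_4\,\chi .
\]
The next terms give
\begin{equation}\label{2.3}
\tr X^2=2\Big(\frac dc-1\Big)\langle x,x\rangle,\qquad \tr X^4=\nu\,\langle x,x\rangle^2 ,
\end{equation}
where $\nu$ does not depend on $x$.

Since $d\neq c$, the first identity shows that the Killing form is non-degenerate, so $\fg$ is semisimple. Taking for $x$ a coroot, we see that $\nu\neq0$. The function $\tr X^4$ is additive over the simple ideals of $\fg$, whereas $\langle x,x\rangle^2$ has cross terms if there is more than one of them. Hence $\fg$ is simple.

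Writing $\langle\,.\,,.\,\rangle=k(\,.\,|\,.\,)$, we get $\hv/k=d/c-1$ from \eqref{2.3}. So conditions (i) and (ii) of Lemma \ref{Lem1.3} hold, and Theorem \ref{Th2.1} is proved.

\begin{remark}\label{rem2.3}
Formula \eqref{1.4} allows $d=190$, with $c=38/5$ or $c=-50$. These values correspond to $\hv=24$ in \eqref{0.1}, that is, to the intermediate Lie algebra $E_{7\frac12}$ at levels $1$ and $-5$. Neither of them occurs for a vertex operator algebra satisfying \eqref{0.2} together with \eqref{0.3} or with conditions (a)--(c).
\end{remark}

\section{A lisse vertex algebra with a character of the Deligne series}

In this section we show that condition (b) of Theorem \ref{Th2.1} does not characterize the list \eqref{0.5}, even among lisse vertex algebras. Recall that for $s\ell_2$ the character of $L(-\frac43\La_0)$ is $\eta(3\tau)^3/\eta(\tau)^3$, and that it satisfies \eqref{0.4} with $c=-6$ \cite{AK}.

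\begin{theorem}\label{Th3.1}
There is a simple lisse vertex operator algebra $V$ of CFT type, satisfying \eqref{0.2}, with $c=-6$ and
\[
\chi_V=\eta(3\tau)^3/\eta(\tau)^3 ,
\]
which is not in the list \eqref{0.5}.
\end{theorem}

The algebra is a simple current extension of the kind studied in \cite{CKL}. We construct it inside a lattice vertex algebra, using the following facts from \cite{AM08}, \cite{AM13}.

Let $(\al|\al)=6$, and let $\widetilde Q$ be the zero mode of the vertex operator $e^{-\al/3}$. Its kernel $W^0$ in the lattice vertex algebra of $\ZZ\al$ is the triplet algebra. This is a simple lisse vertex operator algebra of central charge $-7$. The kernel $W^1$ of $\widetilde Q$ in the module attached to the coset $\frac\al2+\ZZ\al$ is an irreducible $W^0$-module of lowest weight $7/4$. The characters are
\begin{equation}\label{3.1}
\chi_{W^\epsilon}=\frac1{\eta(\tau)}\sum_{\substack{j\geq0\\ j\equiv\epsilon\ (2)}}(j+1)\big(q^{(3j+2)^2/12}-q^{(3j+4)^2/12}\big),\qquad\epsilon=0,1 .
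\end{equation}

Let $(\beta|\beta)=2$ and $(\al|\beta)=0$. Realize the level one modules $L(\La_0)$ and $L(\La_1)$ over $\widehat{s\ell}_2$ on the cosets $\ZZ\beta$ and $\frac\beta2+\ZZ\beta$. The lattice spanned by $\al$, $\beta$ and $\frac12(\al+\beta)$ is even, and the kernel of $\widetilde Q$ in its vertex algebra is the subalgebra
\[
V=\big(W^0\otimes L(\La_0)\big)\oplus\big(W^1\otimes L(\La_1)\big).
\]

Its central charge is $-6$, and the second summand starts in weight $\frac74+\frac14=2$. So $V$ is of CFT type, $V_1=s\ell_2$ has level $1$, and \eqref{0.2} holds. Since $c\neq1$, it is not in the list \eqref{0.5}.

The two summands are non-isomorphic irreducible modules over the first one, which is lisse. Hence $V$ is lisse. The second summand is not an ideal, because its product with itself in the lattice vertex algebra is non-zero. Hence $V$ is simple.

It remains to compute the character. In \eqref{3.1}, put $m=3j+2$ in the first term and $m=-3j-4$ in the second. This gives
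\[
\eta(\tau)^2\chi_V=\sum_{\substack{m\equiv2\ (3)\\ n\equiv m\ (2)}}\frac{m+1}3\,q^{(m^2+3n^2)/12}
=\frac13\sum_\xi\,(1+\xi+\bar\xi)\,q^{|\xi|^2/3}.
\]
Here $\xi=\frac12(m+n\sqrt{-3})$ runs over the Eisenstein integers congruent to $1$ modulo $\sqrt{-3}$. This set is stable under multiplication by cube roots of unity, so the terms with $\xi$ and $\bar\xi$ sum to zero. Finally, $\sum_\xi q^{|\xi|^2/3}=3\eta(3\tau)^3/\eta(\tau)$ by \cite{BBG}. This proves Theorem \ref{Th3.1}.

\begin{remark}\label{rem3.2}
The vertex algebra $L(-\frac43\La_0)$ is not lisse. So the character and the central charge of a simple self-dual quasi-lisse vertex algebra do not determine the dimension of its associated variety. For the algebra of Theorem \ref{Th3.1} we have $\om^2\neq0$ in $R_V$, by Theorem \ref{Th1.1}, and condition (c) fails, by Theorem \ref{Th2.1}. We do not know all vertex algebras that satisfy condition (b) alone.
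\end{remark}

\begin{thebibliography}{MMS88}

\bibitem[AM08]{AM08} D.~Adamovi\'c, A.~Milas, On the triplet vertex algebra $\mathcal W(p)$, Adv. Math. 217 (2008).

\bibitem[AM13]{AM13} D.~Adamovi\'c, A.~Milas, The doublet vertex operator superalgebras $\mathcal A(p)$ and $\mathcal A_{2,p}$, Contemp. Math. 602 (2013).

\bibitem[AK]{AK} T.~Arakawa, K.~Kawasetsu, Quasi-lisse vertex algebras and modular linear differential equations, arXiv:1610.05865.

\bibitem[BR]{BR} C.~Beem, L.~Rastelli, Vertex operator algebras, Higgs branches, and modular differential equations, arXiv:1707.07679.

\bibitem[BKK]{BKK} R.~Bezrukavnikov, V.~Kac, V.~Krylov, Subregular nilpotent orbits and explicit character formulas for modules over affine Lie algebras, arXiv:2209.08865.

\bibitem[BBG]{BBG} J.~Borwein, P.~Borwein, F.~Garvan, Some cubic modular identities of Ramanujan, Trans. Amer. Math. Soc. 343 (1994).

\bibitem[CKL]{CKL} T.~Creutzig, S.~Kanade, A.~Linshaw, Simple current extensions beyond semi-simplicity, Commun. Contemp. Math. 22 (2020).

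\bibitem[DMR]{DMR} A.~Deb, C.~Meneghelli, L.~Rastelli, The nilpotency index for 4d $\mathcal N=2$ SCFTs, preprint (2025).

\bibitem[D96]{D96} P.~Deligne, La s\'erie exceptionnelle de groupes de Lie, C. R. Acad. Sci. Paris 322 (1996), 321--326.

\bibitem[G01]{G01} M.~Gaberdiel, Fusion rules and logarithmic representations of a WZW model at fractional level, Nucl. Phys. B 618 (2001).

\bibitem[Ga82]{Ga82} D.~Garfinkle, A new construction of the Joseph ideal, Ph.D. thesis, MIT, 1982.

\bibitem[KW18]{KW18} V.~Kac, M.~Wakimoto, On characters of irreducible highest weight modules of negative integer level over affine Lie algebras, in: Lie Groups, Geometry, and Representation Theory, Progr. Math. 326 (2018).

\bibitem[L94]{L94} H.~Li, Symmetric invariant bilinear forms on vertex operator algebras, J. Pure Appl. Algebra 96 (1994).

\bibitem[MMS16]{MMS16} H.~Maruoka, A.~Matsuo, H.~Shimakura, Classification of vertex operator algebras of class $\mathcal S^4$ with minimal conformal weight one, J. Math. Soc. Japan 68 (2016).

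\bibitem[MNS]{MNS} G.~Mason, K.~Nagatomo, Y.~Sakai, Vertex operator algebras with two simple modules: the Mathur--Mukhi--Sen theorem revisited, arXiv:1803.11281.

\bibitem[MMS88]{MMS88} S.~Mathur, S.~Mukhi, A.~Sen, On the classification of rational conformal field theories, Phys. Lett. B 213 (1988).

\bibitem[O79]{O79} S.~Okubo, Quartic trace identity for exceptional Lie algebras, J. Math. Phys. 20 (1979).

\bibitem[PW]{PW} Y.~Pan, Y.~Wang, Flavored modular differential equations, arXiv:2306.10569.

\bibitem[T09]{T09} M.~Tuite, Exceptional vertex operator algebras and the Virasoro algebra, Contemp. Math. 497 (2009).

\bibitem[Z96]{Z96} Y.~Zhu, Modular invariance of characters of vertex operator algebras, J. Amer. Math. Soc. 9 (1996).

\end{thebibliography}

\end{document}
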